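# The fixed points of the smoothing transform with arbitrary matrix weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all probability laws on $\mathbb R^d$ that solve $X\overset d=\sum_jT_jX_j+C$, for random real matrices $T_j$ satisfying a moment condition and the standard non-criticality condition. The matrices need not be invertible, positive, conformal or irreducible. The solutions are in explicit bijection with the Lévy exponents that solve the linearized equation, subject to an explicit side condition. For irreducible weights we also solve the linearized equation. For strongly irreducible proximal weights, its Lévy measures are stable and form a one- or two-parameter family.

## 1. The problem and previous results

Let $N\ge0$ be a random integer, $T_1,\dots,T_N$ random real $d\times d$ matrices, and $C$ a random vector, with arbitrary joint law. A *solution* is a law on $\mathbb R^d$ such that
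$$X\overset d=\sum_{j=1}^NT_jX_j+C,\tag{1}$$
where $X,X_1,X_2,\dots$ are i.i.d. with this law and independent of the coefficients.

All solutions have been found in three settings.

* **Scalar weights.** After Durrett and Liggett [7], nonnegative weights were treated in [1, 2]. Iksanov and Meiners [10] treated weights of either sign.
* **Similarity matrices.** These were treated by Meiners and Mentemeier [12]. Both [10] and [12] use extra spread-out assumptions when the stability index is $1$.
* **Nonnegative matrices and nonnegative solutions.** Under positivity and non-arithmeticity assumptions, these were treated by Mentemeier [13], and in the critical case by Kolesko and Mentemeier [11].

For other matrices, the available results concern solutions in prescribed moment classes [5, 14] or the Gaussian regime [4]. Mentemeier [13] names the characterization of all solutions for general matrices as the long-term goal of the subject. We obtain it in the non-critical case.

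## 2. Results

Attach independent copies of the coefficients to the vertices of the Galton–Watson tree they generate. Put
$$L(\varnothing)=I,\qquad L(vj)=L(v)T_j(v),\qquad B_n=\sum_{|v|<n}L(v)C(v).$$
Let $\mathcal F_n$ be generated by the coefficients at vertices $|v|<n$. The measure $\mu_n=\mathbb E\sum_{|v|=n}\delta_{L(v)}$ is the $n$th convolution power of $\mu=\mu_1$. With the convention $0^0=0$, set
$$m(t)=\lim_{n\to\infty}\Big(\int\|g\|^t\mu_n(dg)\Big)^{1/n}.$$

Our hypothesis is that, for some $s>0$ and with $p=\min(s,2)$,
$$m(s)<1,\qquad \mathbb E\Big[N\sum_{j=1}^N(1+\|T_j\|^s)\Big]<\infty,\qquad \mathbb E|C|^p<\infty.\tag{H}$$
Put $c=0$ if $s\le1$ and $c=\mathbb EC$ if $s>1$. Define the subspace
$$V=\Big\{x:\ \mathbb E\sum_v\big(1\wedge|L(v)x|^2\big)<\infty\Big\}.$$

Write $g^*$ for the transpose of $g$. The *Lévy exponent* with triplet $(a,\Sigma,\nu)$ is
$$\psi(\xi)=i\langle a,\xi\rangle-\tfrac12\langle\xi,\Sigma\xi\rangle+\int\big(e^{i\langle\xi,x\rangle}-1-i\langle\xi,x\rangle1_{|x|\le1}\big)\nu(dx).$$
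Call it *admissible* if:

* **(A1)** $\psi(\xi)=i\langle c,\xi\rangle+\mathbb E\sum_j\psi(T_j^*\xi)$ for all $\xi$;
* **(A2)** $\psi(\xi)=O(|\xi|^t)$ as $|\xi|\to\infty$, for some $t<s$;
* **(A3)** $C+\sum_jT_ja-a\in V$ almost surely.

Condition (A2) is automatic if $s>2$. Condition (A3) is automatic if $s\le2$, since then $V=\mathbb R^d$.

**Theorem 1.** *Assume (H). For each admissible $\psi$, the functions*
$$\Psi_n(\xi)=i\langle B_n,\xi\rangle+\sum_{|v|=n}\psi(L(v)^*\xi)$$
*converge almost surely, locally uniformly, to a random Lévy exponent $\Psi$. The map $\psi\mapsto\mathbb Ee^{\Psi}$ is a bijection from the admissible exponents onto the characteristic functions of all solutions of (1).*

Nothing is assumed about the solutions, and $B_n$ need not converge.

Write $g\nu$ for the image of $\nu$ under $g$, with any mass at $0$ removed. Call a Lévy measure *invariant* if
$$\int g\nu\,\mu(dg)=\nu\qquad\text{and}\qquad\int_{|x|\le1}|x|^t\nu(dx)<\infty\ \text{ for some }t<s.$$
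In Section 3 we check that (A1) and (A2) amount to the following conditions:

* $\nu$ is invariant;
* $\Sigma=\mathbb E\sum_jT_j\Sigma T_j^*$, and $\Sigma=0$ if $s\le2$;
* $a=\int_{|x|\le1}x\,\nu(dx)$ if $s\le1$, while for $s>1$,
$$a=\mathbb EC+\int\Big[ga+\int gx\,\big(1_{|gx|\le1}-1_{|x|\le1}\big)\nu(dx)\Big]\mu(dg).$$

Once $\nu$ is known, finding $a$ and $\Sigma$ is therefore finite-dimensional linear algebra.

Our second theorem finds $\nu$ for *irreducible* weights, meaning that no subspace other than $0$ and $\mathbb R^d$ is preserved by $\operatorname{supp}\mu$. Let $\Gamma$ be the semigroup generated by $I$ and $\operatorname{supp}\mu$. Let $\overline\Gamma$ be the closure of $\{tg:t>0,\ g\in\Gamma\}$.

For irreducible weights, $\overline\Gamma$ contains a projection $e$ of minimal nonzero rank. The nonzero maps $ege$, $g\in\Gamma$, are similarities of $E=e\mathbb R^d$ for a suitable inner product (Section 7). Let $\Lambda$ be the closed group they generate, and write $|u|$ for the ratio of a similarity $u$. Put
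$$\alpha=\inf\{t>0:m(t)<1\}.$$

**Theorem 2.** *Assume (H) and irreducibility. If $\alpha\notin(0,2)$, the only invariant Lévy measure is $0$. If $0<\alpha<2$, then $\nu\mapsto e\nu$ is a bijection from the invariant Lévy measures onto the Lévy measures $\nu_0$ on $E$ satisfying*
$$u\nu_0=|u|^\alpha\nu_0\qquad\text{for all }u\in\Lambda.\tag{2}$$

The measures (2) are the Lévy measures of the $(\Lambda,\alpha)$-stable laws described in [12]. Singular, non-proximal and arithmetic weights are all included. In the following case the answer is especially simple.

**Corollary 3.** *Assume (H), irreducibility, $0<\alpha<2$, $\dim E=1$ and $\Lambda=\mathbb R\setminus\{0\}$. There is a probability measure $\sigma$ on the unit sphere such that the solutions of (1) have exactly the characteristic functions*
$$\mathbb E\exp\big(i\langle Z_a,\xi\rangle-\lambda W(\xi)\big),\qquad\lambda\ge0,$$
*where*
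$$W(\xi)=\lim_n\sum_{|v|=n}\int|\langle\xi,L(v)x\rangle|^\alpha\sigma(dx),\qquad Z_a=\lim_n\Big(B_n+\sum_{|v|=n}L(v)a\Big).$$
*Here $a=0$ if $s\le1$, and $a$ is any solution of $a=\mathbb EC+\mathbb E[\sum_jT_j]a$ if $s>1$.*

*The conditions on $E$ and $\Lambda$ hold whenever $d\ge2$ and the weights are invertible, strongly irreducible, proximal, and preserve no closed convex cone other than $0$ and $\mathbb R^d$.*

Strong irreducibility means that no finite union of proper nonzero subspaces is preserved. Proximality means that some element of $\Gamma$ has a simple dominant eigenvalue. Without the cone condition, $\Lambda$ may also be $(0,\infty)$. Theorem 2 then gives a two-parameter family of $\alpha$-stable Lévy measures.

For irreducible weights, the condition $m(s)<1$ is close to necessary.

**Proposition 4.** *Let the weights be irreducible, with $\int(1+\|g\|^2)\mu(dg)<\infty$. If $m(t)>1$ for all $t\in[0,2]$, then every solution is a point mass.*

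**Scope.** We do not treat the critical case $\inf m=1$. For scalars and similarities, the earlier papers allow weaker moment conditions than (H). For reducible weights, the Lévy measures are characterized by the linear invariance equation rather than listed.

**Method.** Comparing $1-\phi$ with the linearized equation, where $\phi$ is the transform of a solution, goes back to [7]. Random Lévy exponents were introduced in this setting by Caliebe [6]. The main new step is Lemma 9, which shows that the linearization error is summable over generations for arbitrary matrices. It replaces the renewal theory of earlier proofs.

## 3. Linear preliminaries

We assume (H) unless stated otherwise. The letter $K$ denotes finite constants that may change from line to line. Standard facts on infinitely divisible laws are in [16]. Put
$$Qf(x)=\int f(gx)\mu(dg),\qquad Pf(\xi)=\int f(g^*\xi)\mu(dg).$$

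**Invariant subspaces.** For invariant subspaces $U'\subset U$, let $m_{U/U'}$ be the function $m$ of the induced action on $U/U'$. By Hölder's inequality it is log-convex on $[0,s]$. Hence $m(t)<1$ for $t<s$ close to $s$, and
$$m_{U/U'}(t)\le1,\quad t<t'\le s\quad\Longrightarrow\quad m_{U/U'}(t')<1.\tag{3}$$
Moreover,
$$m_U=\max(m_{U'},m_{U/U'}).\tag{4}$$
Indeed, the off-diagonal block of a product of $n$ block triangular matrices is a sum of $n$ terms. Each term is a product of $k-1$ upper diagonal blocks, one off-diagonal block and $n-k$ lower diagonal blocks.

Call $x$ *$t$-slow* if $\sum_nz^nQ^n|\cdot|^t(x)<\infty$ for all $z\in(0,1)$. The $t$-slow vectors form a subspace $U_t$. It is invariant, because $gx$ is slow for $\mu$-almost every $g$ when $x$ is. Testing on a basis shows that $U_t$ is the largest invariant subspace with $m_{U_t}(t)\le1$. By (3) and (4), for $0\le t'\le t\le s$,
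$$\mathbb R^d/U_t\ \text{ has no nonzero }t'\text{-slow vector}.\tag{5}$$

Likewise, $V$ is invariant. If $s>2$, then $y^2\le(1\wedge y^2)+y^s$, so
$$V=\Big\{x:\sum_nQ^n|\cdot|^2(x)<\infty\Big\}.$$
By submultiplicativity, this is the largest invariant subspace with $m_V(2)<1$. Thus, for $s>2$, we have $U_{3/2}\subset V$ by (3), and the analogue of $V$ for the action on $\mathbb R^d/V$ is zero by (4). For every $s$, we have $m_V(p)<1$.

**The triplet conditions.** Let $s\le2$. The bound $\operatorname{Re}\psi=O(|\xi|^t)$ with $t<s$ forces $\Sigma=0$ and $\nu(|x|>r)=O(r^{-t})$ as $r\to0$.

Conversely, suppose $\Sigma=0$ and $\int_{|x|\le1}|x|^td\nu<\infty$. Then $\psi=O(|\xi|^{t\vee1})$. If $t<1$, then also
$$\psi(\xi)=i\Big\langle a-\int_{|x|\le1}x\,d\nu,\ \xi\Big\rangle+O(|\xi|^t).$$
This translates (A2) into conditions on the triplet.

For any $s$, under (A2), the function $P\psi$ is a Lévy exponent with covariance $\int g\Sigma g^*\mu(dg)$ and Lévy measure $\int g\nu\,\mu(dg)$. Uniqueness of triplets now gives the conditions listed in Section 2.

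**Lemma 5.** *Let $\rho$ be a finite measure on matrices, and let $\mathcal A$, of dimension $\ell$, be the span of its support. Suppose a Borel function $H\ge0$ on $\mathcal A$ satisfies, for some $q\ge0$,*
$$H\Big(\sum_{i=1}^\ell c_ig_i\Big)\le K_0\big(1+\max_i|c_i|\big)^q\sum_{i=1}^\ell H(g_i)$$
*for all real $c_i$ and all $g_i\in\mathcal A$. Then $H(g)\le K(1+\|g\|)^q\int H\,d\rho$ on $\mathcal A$, where $K$ depends only on $\rho,K_0,q$.*

*Proof.* Choose a basis of $\mathcal A$ in $\operatorname{supp}\rho$, and small neighbourhoods $O_i\subset\mathcal A$ of its elements. For every choice of $g_i\in O_i$ we can write $g=\sum c_ig_i$ with $|c_i|\le K\|g\|$. Apply the hypothesis and average each $g_i$ over $\rho(\,\cdot\mid O_i)$. ∎

We will also use $\mu'=\sum_{k=0}^{d^2}\mu_k$. Its support spans the algebra $\operatorname{span}\Gamma$.

## 4. A priori tail bounds

In this section, $F$ is either a solution of (1) or the restriction of an invariant Lévy measure $\nu$ to $\{|x|>1\}$. Write $|x|_U=\operatorname{dist}(x,U)$. We first establish two inequalities valid in both cases.

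**First inequality.** For each $k$ there are compactly supported measures $\mu_{k,M}$, increasing to $\mu_k$ as $M\to\infty$, such that for every invariant $U$,
$$(\mu_{k,M}\otimes F)\{(g,x):|gx|_U>2r\}\le2F(|x|_U>r)\qquad(r\ge r_0(k,M)).\tag{6}$$

For Lévy measures, restrict $\mu_k$ to $\{\|g\|\le M\}$ and use invariance.

For solutions, let $\Omega_M$ be the event that $|B_k|$, the size of generation $k$, and all $\|L(v)\|$ with $|v|=k$ are at most $M$. Put $\mu_{k,M}=\mathbb E[1_{\Omega_M}\sum_{|v|=k}\delta_{L(v)}]$. Realize the solution as $X=B_k+\sum_{|v|=k}L(v)X_v$ and condition on $\mathcal F_k$. On $\Omega_M$, the events
$$\big\{|L(v)X_v|_U>2r,\ \ |X_w|\le r/(2M^2)\text{ for all }w\ne v\big\},\qquad|v|=k,$$
are disjoint. For large $r$, each implies $|X|_U>r$ and has conditional probability at least $\frac12\mathbb P(|L(v)X_v|_U>2r\mid\mathcal F_k)$. This proves (6).

**Second inequality.** There is a finite measure $\eta$ with finite $p$th moment such that
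$$\int f\,dF\le\int Qf\,dF+\int f\,d\eta\tag{7}$$
for every bounded subadditive Borel function $f\ge0$. For solutions, take the law of $C$. For Lévy measures, take the restriction of $\int g(\nu|_{|x|\le1})\mu(dg)$ to $\{|x|>1\}$.

**Lemma 6.** *Let $U$ be invariant and $t_0\ge0$. Suppose $\mathbb R^d/U$ has no nonzero $t$-slow vector for any $t\in[0,t_0]$. Then $\int|x|_U^t\,dF<\infty$ for some $t>t_0$. This does not require (H).*

*Proof.* Work in the quotient. Suppose that $\tau=\sup\{t\ge0:\int|x|^tdF<\infty\}$ is at most $t_0$. Put
$$t_-=(\tau-1/M)_+,\qquad t_+=\tau+1/M,\qquad\zeta(y)=\min(y^{t_-},y^{t_+}).$$
As $M\to\infty$, $\zeta(y)$ increases to $y^\tau$. Since no unit vector is $\tau$-slow, the continuous functions
$$\theta\mapsto\sum_{k=1}^Mk^{-2}\int\zeta(|g\theta|/2)\,\mu_{k,M}(dg)$$
increase to infinity at every point of the unit sphere. By compactness, we can fix $M$ such that this function is at least $8$ everywhere on the sphere.

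Let $\zeta_r(y)=r^{t_+}\zeta(y/r)$ and $I_r=\int\zeta_r(|x|)dF$. Then $I_r<\infty$, since $t_-<\tau$ or $t_-=0$. Also $\zeta_r(y)\le y^{t_+}$. Integrating the tail bound (6) against $d\zeta_r$ gives, for $k\le M$,
$$\iint\zeta_r(|gx|/2)\,\mu_{k,M}(dg)F(dx)\le2I_r+K,$$
with $K$ independent of $r$.

Now use $\zeta_r(yz)\ge\zeta(y)\zeta_r(z)$ and sum with weights $k^{-2}$. We get $8I_r\le4I_r+K$. Letting $r\to\infty$ yields $\int|x|^{t_+}dF<\infty$, a contradiction. ∎

**Lemma 7.** *We have $\int|x|^\gamma dF<\infty$ for some $\gamma\in(0,1\wedge p]$. If $s>2$, then also $\int|x|_V^{3/2}dF<\infty$.*

*Proof.* The second claim follows from (5), Lemma 6 and $U_{3/2}\subset V$. In the same way, $\int|x|_{U_0}^\gamma dF<\infty$ for some $\gamma\in(0,1\wedge p]$.

We descend along a maximal chain of invariant subspaces of $U_0$. After passing to a quotient, it suffices to prove the following statement:

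> If $U$ is an irreducible invariant subspace with $m_U(0)\le1$ and $\int|x|_U^\gamma dF<\infty$, then $\int|x|^\gamma dF<\infty$.

First we show that
$$\sup_{n\ge0,\ y\in U}\mu_n\{g:gy\ne0\}<\infty.\tag{8}$$
For $z\in[\frac12,1)$ and $y\in U$, let $G(y)=\sum_nz^n\mu_n\{g:gy\ne0\}$. This function is finite, subadditive and invariant under nonzero dilations. It satisfies $z^nQ^nG\le G$.

For nonzero $y\in U$, irreducibility gives $(\operatorname{span}\Gamma)y=U$. Apply Lemma 5 with $\rho=\mu'$, $q=0$ and $H(g)=G(gy)$. It yields $\sup G\le K\inf_{y\ne0}G(y)$, uniformly in $z$. Since
$$z^n\mu_n\{g:gy\ne0\}\,\inf_{y'\ne0}G(y')\le z^nQ^nG(y)\le G(y),$$
letting $z\to1$ proves (8).

Let $\Pi$ be the orthogonal projection onto $U$. On $U$, put
$$b(y)=(|y|\wedge r)^\gamma,\qquad f_n=\sum_{k<n}Q^kb.$$
Each $f_n$ is bounded and subadditive. By (3), $m_U(\gamma)<1$, so $f_n(y)\le K|y|^\gamma$ uniformly in $n$ and $r$. From $\Pi gx=g\Pi x+\Pi g(x-\Pi x)$ we obtain
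$$Q(f_n\circ\Pi)(x)\le(f_n-b+Q^nb)(\Pi x)+K|x|_U^\gamma.$$
Thus (7) gives
$$\int b(\Pi x)\,dF\le\int Q^nb(\Pi x)\,dF+K,$$
with $K$ independent of $n$ and $r$. For fixed $r$, the functions $Q^nb$ tend to zero pointwise and are uniformly bounded by (8). Let $n\to\infty$ and then $r\to\infty$. ∎

**Lemma 8.** *Every invariant Lévy measure $\nu$ is carried by $V$.*

*Proof.* We may assume $s>2$. The span $S$ of $\operatorname{supp}\nu$ is invariant. Consider the quadratic forms $q_n=Q^n|\cdot|^2$ on $S$. For compact $A\subset S\setminus\{0\}$, invariance and $y^2\le(1\wedge y^2)+y^s$ give
$$\limsup_n\int_Aq_n\,d\nu\le\int(1\wedge|x|^2)\,d\nu.$$
Choosing $A$ so that the support of $\nu|_A$ spans $S$ shows that $(q_n)$ is bounded.

Let $q$ be a limit point of its Cesàro means. Then $Qq=q$ and $\int q\,d\nu<\infty$. For $\varepsilon>0$,
$$\int q1_{|x|>\varepsilon}\,d\nu=\int Q^n\big(q1_{|\cdot|>\varepsilon}\big)\,d\nu\longrightarrow0,$$
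because the last integrand is bounded by both $q$ and $K_\varepsilon Q^n|\cdot|^s$.

So $q=0$ $\nu$-almost everywhere, and hence on $S$. Therefore $\liminf_n\int\|g|_S\|^2\mu_n(dg)=0$. Submultiplicativity gives $m_S(2)<1$, so $S\subset V$. ∎

## 5. The linearization error

In this section, $\psi$ is a Lévy exponent of one of two types:

* **(I)** $\psi=\phi-1$, where $\phi$ is the characteristic function of a solution $X$ whose orthogonal projection onto $V^\perp$ has mean zero;
* **(II)** $\psi$ is admissible and its drift $a$ belongs to $V$.

Type (I) is a compound Poisson exponent. In both cases $\int(1\wedge|x|^p)d\nu<\infty$, and $\Sigma=0$ if $p<2$. Define
$$\omega=-\operatorname{Re}\psi,\qquad\vartheta(y)=\min(y,y^2),\qquad D(\xi)=\mathbb E\,\vartheta\Big(\sum_j|\psi(T_j^*\xi)|\Big).$$
Let $\kappa$ be the probability measure with characteristic function $e^{-|x|^p}$. Put
$$H(g)=\int\omega(g^*\xi)\kappa(d\xi)=\operatorname{tr}(g\Sigma g^*)+\int\big(1-e^{-|gx|^p}\big)\nu(dx),$$
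$$h_n=\int H\,d\mu_n=\int P^n\omega\,d\kappa<\infty.$$

**Lemma 9.** *There are $K,\varepsilon>0$ such that, for all $n$ and $\xi$,*
$$P^nD(\xi)\le Ke^{-\varepsilon n}(1+h_{n+1})(1+|\xi|^s),\qquad\int P^nD\,d\kappa\le Ke^{-\varepsilon n}(1+h_{n+1}).$$

*Proof.* **Step 1: a pointwise bound.** Let $\Pi_V$ be the orthogonal projection onto $V$, and take $\gamma$ from Lemma 7. We claim that, for some $R_0\ge1$, all $R\ge R_0$ and all $|\xi|\le1/R$,
$$|\psi(\xi)|^2\le KR^{-2\gamma/3}\omega(\xi)+KR^2|\Pi_V\xi|^2.\tag{9}$$

Let $a_R=a+\int_{1<|x|\le R}x\,d\nu$, so that $|a_R|\le KR$. Split the Lévy integral at $|x|=R$. On the inner part use $|e^{iy}-1-iy|\le2(1-\cos y)$, valid for $|y|\le1$. On the outer part use Cauchy–Schwarz and $|e^{iy}-1|^2=2(1-\cos y)$. This gives
$$|\psi(\xi)|\le|\langle a_R,\xi\rangle|+2\omega(\xi)+\big(2\nu(|x|>R)\,\omega(\xi)\big)^{1/2}.$$
By Lemma 7, both $\nu(|x|>R)$ and $\omega(\xi)$ are at most $KR^{-\gamma}$. So (9) holds whenever $a_R\in V$. This covers $s\le2$ and, by Lemma 8, type (II).

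For type (I) with $s>2$, we have $a_R=\mathbb E[X;|X|\le R]$. The centering, Hölder's inequality and Lemma 7 give
$$|a_R|_V\le\mathbb E\big[|X|_V;|X|>R\big]\le KR^{-\gamma/3}.$$
Let $S$ be the span of the support of $X$. On $S$, the distances to $V$ and to $S\cap V$ are comparable. Hence $a_R=y_1+y_2$, with
$$y_1\in V,\quad|y_1|\le KR,\qquad y_2\in S,\quad|y_2|\le KR^{-\gamma/3}.$$
Choose $R_0$ so that the support of $X1_{|X|\le R_0}$ spans $S$. For $|\xi|\le1/R_0$,
$$\langle y_2,\xi\rangle^2\le K|y_2|^2\,\mathbb E\big[\langle X,\xi\rangle^2;|X|\le R_0\big]\le K|y_2|^2\omega(\xi).$$
This proves (9).

**Step 2: one generation.** Choose $t\in(0,s)$ with $m(t)<1$ and $|\psi(\xi)|\le K(1+|\xi|^t)$. Take $t>2$ if $s>2$. Put $q=t\wedge2$. Then $m_V(q)<1$, and $\kappa$ has a finite $t$th moment.

For $|\xi|>1/R$ we have $|\psi(\xi)|\le KR^t|\xi|^t$. Split the sum defining $D$ according to whether $|T_j^*\xi|\le1/R$. Use (9), Cauchy–Schwarz, and the inequalities
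$$\vartheta(y+z)\le4y^2+2z,\qquad|\Pi_Vg^*\xi|\le\|g|_V\|\,|\Pi_V\xi|.$$
We obtain
$$D(\xi)\le KR^{-2\gamma/3}\,\widehat\omega(\xi)+KR^{2+t}\big(|\Pi_V\xi|^q+|\xi|^t\big),$$
where $\widehat\omega(\xi)=\mathbb E[N\sum_j\omega(T_j^*\xi)]$.

Apply $P^n$ and take $R=R_0e^{\delta n}$ with $\delta>0$ small. Since $m_V(q)<1$ and $m(t)<1$,
$$P^nD(\xi)\le Ke^{-\varepsilon n}\big(P^n\widehat\omega(\xi)+|\xi|^q+|\xi|^t\big).\tag{10}$$

**Step 3: removing the factor $N$.** The functions $g'\mapsto H(gg')$ satisfy the hypothesis of Lemma 5 with exponent $p$, uniformly in $g$. Therefore, almost surely,
$$H(gT_j)\le K(1+\|T_j\|)^p\int H(gg')\mu(dg').$$
By (H),
$$\int P^n\widehat\omega\,d\kappa=\int\mathbb E\Big[N\sum_jH(gT_j)\Big]\mu_n(dg)\le Kh_{n+1}.$$
Finally, $1-\cos\langle\xi,y\rangle\le K(1+|\xi|^p)(1-e^{-|y|^p})$ implies $\omega(g^*\xi)\le K(1+|\xi|^p)H(g)$. Hence $P^n\widehat\omega(\xi)\le K(1+|\xi|^p)h_{n+1}$. Substituting these two bounds in (10) proves the lemma. ∎

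## 6. Proof of Theorem 1

When $s>2$, we may translate by any $b\in\mathbb R^d$, replacing $X$, $C$ and $\psi$ by
$$X-b,\qquad C+\sum_jT_jb-b,\qquad\psi-i\langle b,\cdot\rangle.$$
This preserves (H), equation (1) and admissibility. It replaces $\Psi_n$ by $\Psi_n-i\langle b,\cdot\rangle$.

### Admissible exponents give solutions

Let $\psi$ be admissible. Translating by $a$ if $s>2$, we may assume that $a\in V$ and that $C\in V$ almost surely. By (A1), $P\omega=\omega$, so $h_n$ is constant. Lemma 9 gives $\sum_nP^nD(\xi)<\infty$.

We use an elementary convergence criterion. Suppose the variables $Y_v$, $|v|=n$, are $\mathcal F_{n+1}$-measurable and conditionally independent given $\mathcal F_n$. If $\mathbb E\sum_v\vartheta(|Y_v|)<\infty$, then
$$\sum_n\sum_{|v|=n}\big(Y_v-\mathbb E[Y_v\mid\mathcal F_n]\big)$$
converges almost surely and in $L^1$. Indeed, the centred parts from $\{|Y_v|\le1\}$ form an $L^2$-bounded martingale, and the remaining parts are absolutely summable in $L^1$.

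Take $Y_v=\sum_j\psi(L(vj)^*\xi)$. By (A1),
$$\Psi_n(\xi)=\psi(\xi)+i\sum_{|v|<n}\langle L(v)(C(v)-c),\xi\rangle+\sum_{|v|<n}\big(Y_v-\mathbb E[Y_v\mid\mathcal F_{|v|}]\big).\tag{11}$$
The last sum converges by the criterion. Since $C\in V$, we also have $\mathbb E\sum_v|L(v)C(v)|^p<\infty$. So the first sum converges absolutely if $s\le1$, and by the criterion if $s>1$. Thus $\Psi_n(\xi)$ converges almost surely for each $\xi$.

By Fubini's theorem, almost surely $e^{\Psi_n}$ converges Lebesgue-almost everywhere. The corresponding laws then converge vaguely to a random subprobability measure, whose Fourier transform equals this limit almost everywhere. By Jensen's inequality, its expected mass is at least
$$\lim_n\mathbb Ee^{\operatorname{Re}\Psi_n(\xi)}\ge e^{-\omega(\xi)}$$
for almost every $\xi$. Letting $\xi\to0$ shows that its mass is $1$ almost surely.

The convergence is therefore weak, the limit is infinitely divisible, and $\Psi_n$ converges locally uniformly to its exponent $\Psi$.

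Put $\phi=\mathbb Ee^\Psi$. Decomposing the tree at generation $n$ gives
$$\mathbb E[e^{\Psi(\xi)}\mid\mathcal F_n]=e^{i\langle B_n,\xi\rangle}\prod_{|v|=n}\phi(L(v)^*\xi).\tag{12}$$
Taking $n=1$ and expectations shows that $\phi$ solves (1).

### Injectivity

By (12) and martingale convergence, $\phi$ determines $e^\Psi$. By continuity it determines $\Psi$. Equation (11) then recovers $\psi$. If $s>1$, we have $\psi=\mathbb E\Psi$. If $s\le1$, we have $\psi(\xi)=\mathbb E[\Psi(\xi)-i\langle\lim_nB_n,\xi\rangle]$.

### Surjectivity

Let $X$ be a solution with characteristic function $\phi$. By Lemma 7 and translation, we may assume that $\psi_0=\phi-1$ is of type (I). Let $\omega,D,h_n$ refer to $\psi_0$. Let $\phi_C$ be the characteristic function of $C$, and put $\omega_C=1-\operatorname{Re}\phi_C$.

**Step 1: the errors are summable.** Write
$$z_0=e^{i\langle C,\xi\rangle}-1,\qquad z_j=\psi_0(T_j^*\xi),\qquad A=\sum_{j\ge1}|z_j|,\qquad Z=\prod_{j\ge1}(1+z_j).$$
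Since $|1+z_j|\le1$, telescoping gives
$$|Z-1|\le\min(A,2),\qquad\Big|Z-1-\sum_{j\ge1}z_j\Big|\le2\vartheta(A).$$
Also
$$|z_0(Z-1)|\le\tfrac14|z_0|^2+|Z-1|^2\le\tfrac14|z_0|^2+2\vartheta(A).$$
Equation (1) says that $\phi(\xi)=\mathbb E[(1+z_0)Z]$. Since $\mathbb E|z_0|^2=2\omega_C(\xi)$, we get
$$\big|\psi_0-P\psi_0-(\phi_C-1)\big|\le4D+\tfrac12\omega_C.\tag{13}$$

Taking real parts gives $P\omega+\frac12\omega_C\le\omega+4D$. Apply $P^n$, integrate against $\kappa$, and use Lemma 9:
$$h_{n+1}+\tfrac12\mathbb E\sum_{|v|=n}\big(1-e^{-|L(v)C(v)|^p}\big)\le h_n+Ke^{-\varepsilon n}(1+h_{n+1}).$$
Each $h_n$ is finite and $\sum_ne^{-\varepsilon n}<\infty$, so $\sup_nh_n<\infty$. The second terms on the left are then summable. By the definition of $V$, this forces $C\in V$ almost surely.

Consequently,
$$\omega_C(\xi)\le\big|\phi_C(\xi)-1-i\langle c,\xi\rangle\big|\le K|\Pi_V\xi|^p.$$
Put $r=P\psi_0+i\langle c,\cdot\rangle-\psi_0$. From (13), Lemma 9 and $m_V(p)<1$, after decreasing $\varepsilon$,
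$$P^n|r|(\xi)+P^nD(\xi)\le Ke^{-\varepsilon n}(1+|\xi|^s).\tag{14}$$

**Step 2: construction of $\psi$.** Define $\psi_{n+1}=P\psi_n+i\langle c,\cdot\rangle$. Each $\psi_n$ is a compound Poisson exponent plus a drift, and $\psi_{n+1}-\psi_n=P^nr$. By (14), $\psi_n$ converges locally uniformly to a Lévy exponent $\psi$, with
$$P^n|\psi-\psi_0|(\xi)\le Ke^{-\varepsilon n}(1+|\xi|^s).\tag{15}$$
Dominated convergence gives (A1).

To obtain (A2), repeat the argument with a slightly smaller $s$ in the same one of the intervals $(0,1]$, $(1,2]$, $(2,\infty)$. Hypothesis (H) still holds, and the $\psi_n$ are unchanged.

Since $\vartheta$ is superadditive, $P\vartheta(|\psi_0|)\le D$. Thus (14) and (15) imply
$$\sum_nP^n(1\wedge|\psi|^2)(\xi)<\infty.$$
By Lemma 8, $\operatorname{Im}\psi(\xi)=\langle a,\xi\rangle$ on $V^\perp$. This subspace is preserved by the transposed weights. Hence
$$\mathbb E\sum_v\big(1\wedge\langle L(v)a,\xi\rangle^2\big)<\infty\qquad(\xi\in V^\perp).$$
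The analogue of $V$ in $\mathbb R^d/V$ is zero, so $a\in V$. Together with $C\in V$, this proves (A3).

**Step 3: identification.** The functions $\psi_0$ and $\psi$ have nonpositive real parts, and $|\psi_0|\le2$. Therefore
$$|\phi-e^\psi|\le\tfrac12|\psi_0|^2+|\psi-\psi_0|\le\vartheta(|\psi_0|)+|\psi-\psi_0|.$$
Iterating (1) and comparing the products factor by factor gives
$$|\phi-\mathbb Ee^{\Psi_n}|\le P^n|\phi-e^\psi|\longrightarrow0,$$
by (14) and (15). Thus $\phi=\mathbb Ee^\Psi$. ∎

## 7. Proof of Theorem 2

Irreducibility gives the following fact:
$$A,B\ne0\quad\Longrightarrow\quad AgB\ne0\ \text{ for some }g\in\Gamma.\tag{16}$$

**Step 1: the projection $e$.** This is a standard semigroup argument; compare [15]. Take $q\in\overline\Gamma$ of minimal nonzero rank, and $g_0\in\Gamma$ with $qg_0q\ne0$. By minimality, $qg_0$ is injective on its range $E$. Let $e$ be the projection onto $E$ along $\ker(qg_0)$.

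The set $\{g\in\overline\Gamma:g=ege\}$ is a closed semigroup, stable under positive scalars, and it contains $qg_0$. By minimality, its nonzero elements are invertible on $E$. By compactness of its unit sphere, they satisfy $|\det(g|_E)|\ge K^{-1}\|g\|^{\dim E}$.

The elements with $|\det(g|_E)|=1$ therefore form a compact subsemigroup of $GL(E)$. Such a semigroup is a group and preserves an inner product. Hence $e\in\overline\Gamma$, and $e\overline\Gamma e\setminus\{0\}$ is a group of similarities of $E$.

**Step 2: the cases $\alpha\notin(0,2)$.** If $\alpha\ge2$, then $s>2$ and $m(2)\ge1$. Irreducibility gives $V=0$, and Lemma 8 gives $\nu=0$.

If $\alpha=0$, then $m(\gamma)<1$ and $m(p)<1$, with $\gamma$ from Lemma 7. For $r>0$,
$$\nu(|x|>r)=\int Q^n1_{|\cdot|>r}\,d\nu\le K_re^{-\varepsilon n}\int\min(|x|^\gamma,|x|^p)\,d\nu\longrightarrow0.$$

From now on $0<\alpha<2$, so $m(\alpha)=1$.

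**Step 3: eigenfunctions.** We use Krein's theorem: a positive operator on the continuous functions on a compact space has a probability eigenmeasure whose eigenvalue is its spectral radius [17, Appendix].

Apply it to $Q$ acting on continuous positively $\alpha$-homogeneous functions. The spectral radius is $m(\alpha)=1$. We obtain a probability measure $\sigma$ on the sphere with $\int Qf\,d\sigma=\int f\,d\sigma$ for all such $f$. Taking $f=|\cdot|_S^\alpha$, where $S$ is the span of its support, shows that $S$ is invariant. Hence $S=\mathbb R^d$.

Let $\sigma^*$ be the corresponding measure for the transposed weights, which are also irreducible. Define
$$J(g)=\int|gx|^\alpha\sigma(dx),\qquad k(x)=\int|\langle\xi,x\rangle|^\alpha\sigma^*(d\xi).$$
Then $J(g)\asymp\|g\|^\alpha$ and $k(x)\asymp|x|^\alpha$. Moreover,
$$J(I)=1,\qquad\int J(gg')\mu(dg')=J(g),\qquad Qk=k.$$

**Step 4: a sharp tail bound.** We show that every invariant $\nu$ satisfies
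$$\nu(|x|>r)\le Kr^{-\alpha}\qquad\text{for all }r>0.\tag{17}$$

Let $w=\sum_{n\ge0}Q^n|\cdot|^s$. Then $w\asymp|\cdot|^s$ and $Qw=w-|\cdot|^s$. Put
$$f_r=\min(k,r^{\alpha-s}w),\qquad\Delta_r=f_r-Qf_r\ge0.$$
For some $\delta>0$ independent of $r$, we have $f_r=r^{\alpha-s}w$ on $\{|x|\le\delta r\}$. On that ball, therefore, $\Delta_r(x)\ge r^{\alpha-s}|x|^s$.

The function $k-f_1$ is bounded, so $\Delta_1$ is bounded. Also $\Delta_1\le w$. Thus $\int\Delta_1\,d\nu<\infty$.

The function $f_r-f_1$ has bounded support and is $O(|x|^s)$, so it is $\nu$-integrable. Invariance gives $\int\Delta_r\,d\nu=\int\Delta_1\,d\nu$. Hence $\nu(\delta r/2<|x|\le\delta r)\le Kr^{-\alpha}$, and summing over dyadic annuli proves (17).

For fixed $K$, the measures on $\mathbb R^d\setminus\{0\}$ satisfying (17) form a compact metrizable set in the vague topology. This set is preserved by the dilations $\tau_t\nu=t^{-\alpha}(tI)\nu$. The uniform tail bound makes $(g,\nu)\mapsto g\nu$ jointly continuous on it, including at singular $g$.

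**Step 5: boundary limits.** We adapt Furstenberg's martingale and the square-summability argument of Guivarc'h and Raugi [8].

Let $(G_n)$ be the Markov chain on $\Gamma\setminus\{0\}$ that starts at $I$ and moves from $g$ to $gg'$ with probability $J(gg')\mu(dg')/J(g)$. For an invariant $\nu$ and $f\in C_c(\mathbb R^d\setminus\{0\})$, put
$$R_f(g)=\frac{(g\nu)(f)}{J(g)}.$$
By (17) and invariance, $R_f(G_n)$ is a bounded martingale. So $G_n\nu/J(G_n)$ converges almost surely to a random measure $M$, with $\mathbb EM=\nu$.

For each $j$, we have $\sum_n\mathbb E(R_f(G_{n+j})-R_f(G_n))^2<\infty$. Thus almost surely, for every $j$ and every $f$ in a countable determining family,
$$\int\big(R_f(G_ng)-R_f(G_n)\big)^2\,\frac{J(G_ng)}{J(G_n)}\,\mu_j(dg)\longrightarrow0.$$

Fix such a realization. Along a subsequence, $G_n/\|G_n\|\to\pi\in\overline\Gamma\setminus\{0\}$ and $\tau_{\|G_n\|}\nu\to\nu'$. Fatou's lemma gives
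$$(\pi g)\nu'=J(\pi g)M\tag{18}$$
for $\mu_j$-almost every $g$; both sides vanish if $\pi g=0$. By continuity, (18) holds for every $g\in\Gamma$.

Given $b\in\overline\Gamma$, choose $t_ig_i\to b$ and $t_i'g_i'\to e$, with $g_i,g_i'\in\Gamma$ and $t_i,t_i'>0$. Let $\nu''$ be a limit point of $\tau_{1/(t_it_i')}\nu'$. Applying (18) to $g_igg_i'$ and passing to the limit gives
$$(\pi bge)\nu''=J(\pi bge)M\qquad\text{for all }g\in\Gamma.\tag{19}$$

**Step 6: injectivity.** Suppose $e\nu_1=e\nu_2$. Carry out Step 5 for both measures, with the same chain, common subsequences and $b=I$. Since $e$ commutes with dilations, $e\nu_1''=e\nu_2''$.

By (16), choose $g\in\Gamma$ with $\pi ge\ne0$. Equation (19) gives $M_1=M_2$. Taking expectations gives $\nu_1=\nu_2$.

**Step 7: $e\nu$ satisfies (2).** It suffices to prove that $eM$ satisfies (2) almost surely. If $e\pi=0$, then $eM=0$ by (18) with $g=I$.

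Otherwise, choose $g_0\in\Gamma$ with $e\pi g_0e\ne0$. Let $u_0$ be its inverse in the group $e\overline\Gamma e\setminus\{0\}$, and put $b=g_0u_0$. Then $e\pi b=e$. Applying $e$ to (19) gives
$$(ege)\nu''=J(\pi bge)\,eM\qquad(g\in\Gamma).$$
The case $g=I$ shows that $e\nu''$ is a positive multiple of $eM$. Hence each nonzero $u=ege$ maps $eM$ to a multiple of itself.

Suppose $eM\ne0$, and use the inner product of Step 1. The quantity $\sup_rr^\alpha(eM)(|x|>r)$ is finite and positive, and applying $u$ multiplies it by $|u|^\alpha$. The multiple is therefore $|u|^\alpha$. This identity extends to the closed group $\Lambda$.

**Step 8: surjectivity.** Put $c_n=\int|ege|^\alpha\mu_n(dg)$, with $|0|=0$. Since $\int J\,d\mu_n=1$, this sequence is bounded. By (16), homogeneity and compactness,
$$\iint|egqg'e|^\alpha\mu'(dg)\mu'(dg')\ge K^{-1}J(q)\qquad(q\in\overline\Gamma).$$
Integrating against $\mu_n(dq)$ gives $\sum_{i,j=0}^{d^2}c_{n+i+j}\ge K^{-1}$. Thus the Cesàro means of $(c_n)$ stay bounded away from zero.

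In particular, some $u\in\Lambda$ has $|u|\ne1$. Otherwise we would have $c_n=\int|ege|^s\mu_n(dg)\to0$. It follows that every Lévy measure $\nu_0$ satisfying (2) also satisfies (17).

Given such a $\nu_0$, the measures
$$\nu_n=\frac1n\sum_{j<n}\int g\nu_0\,\mu_j(dg)$$
satisfy (17) with a common constant, and $e\nu_n=\big(n^{-1}\sum_{j<n}c_j\big)\nu_0$.

The map $\nu\mapsto\int g\nu\,\mu(dg)$ is continuous on measures satisfying (17) with a common constant, by dominated convergence. So any limit point $\nu$ of $(\nu_n)$ is fixed by this map. Since $\alpha<p$, the bound (17) makes $\nu$ an invariant Lévy measure. Finally, $e\nu$ is a positive multiple of $\nu_0$, and rescaling $\nu$ finishes the proof. ∎

## 8. Consequences

**Proof of Corollary 3.** Take $\sigma$ from Step 3 and put $k^*(\xi)=\int|\langle\xi,x\rangle|^\alpha\sigma(dx)$. Then $-k^*$ is a symmetric $\alpha$-stable exponent with $Pk^*=k^*$. Its Lévy measure is therefore invariant and nonzero.

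When $\dim E=1$ and $\Lambda=\mathbb R\setminus\{0\}$, the solutions of (2) are the multiples of $|x|^{-1-\alpha}dx$. By Theorem 2, the invariant Lévy measure is unique up to a factor.

Since $m(p)<1$, we have $V=\mathbb R^d$ and $\Sigma=0$. The admissible exponents are thus $i\langle a,\cdot\rangle-\lambda k^*$, with $a$ as stated. Theorem 1 gives the formula.

Now suppose that $d\ge2$ and that the weights are invertible, strongly irreducible and proximal. Proximality gives $\dim E=1$. Write $ex=\ell(x)y$, so that $\Lambda$ is generated by the nonzero numbers $\ell(gy)$, $g\in\Gamma$. We show that $\Lambda$ is not discrete; compare the non-arithmeticity result in [9].

We use the standard fact that, under strong irreducibility, no nonzero orbit of vectors or of linear forms lies in a finite union of proper subspaces. It gives $b_n\in\Gamma$ such that the lines $\mathbb Rb_ny$ are distinct and converge to a line $\mathbb Rz$. It also gives a basis of forms $\ell\circ g_1,\dots,\ell\circ g_d$, with $g_i\in\Gamma$, none of which vanishes at $z$.

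For large $n$, the ratios
$$\frac{\ell(g_ib_ny)}{\ell(g_1b_ny)},\qquad i=1,\dots,d,$$
belong to $\Lambda$. They converge to nonzero limits and determine the line $\mathbb Rb_ny$. They cannot all be eventually constant, so $\Lambda$ is not discrete.

Hence $\Lambda$ is $(0,\infty)$ or $\mathbb R\setminus\{0\}$. In the first case, $\Gamma y$ generates a nonzero invariant closed convex cone contained in $\{\ell\ge0\}$. ∎

**Proof of Proposition 4.** For $t\in[0,2]$, the $t$-slow vectors form a proper invariant subspace, which is therefore zero. Lemma 6 gives $\mathbb E|X|^2<\infty$.

Let $\Sigma_X$ be the covariance of $X$. Conditioning the $n$th iterate of (1) on $\mathcal F_n$ gives
$$\operatorname{tr}\Sigma_X\ge\int\operatorname{tr}(g\Sigma_Xg^*)\,\mu_n(dg)\qquad\text{for all }n.$$
Every vector in the range of $\Sigma_X$ is thus $2$-slow. Hence $\Sigma_X=0$. ∎

**Example: an inelastic Maxwell gas.** Let $d\ge2$ and $0<\beta<1$, and let $\mathbf n$ be uniform on the unit sphere. The steady velocity laws for the collision rule $v'=v-\beta\langle v-w,\mathbf n\rangle\mathbf n$ are the solutions of (1) with
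$$C=0,\qquad T_1=I-\beta\mathbf n\mathbf n^*,\qquad T_2=\beta\mathbf n\mathbf n^*.$$
These weights are irreducible. They are neither similarities nor nonnegative, and $T_2$ has rank one.

By rotation invariance, $m(t)=\mathbb E|T_1x|^t+\mathbb E|T_2x|^t$ for any unit vector $x$. Thus
$$m(1)>1>m(2)=1-\frac{2\beta(1-\beta)}d.$$
So (H) holds with $s=2$, and $1<\alpha<2$.

Take $e=\mathbf n_0\mathbf n_0^*$ for a unit vector $\mathbf n_0$. The group $\Lambda$ contains every nonzero number
$$\beta^2\langle\mathbf n_0,\mathbf n_1\rangle\langle\mathbf n_1,\mathbf n_2\rangle\langle\mathbf n_2,\mathbf n_0\rangle$$
with $\mathbf n_1,\mathbf n_2$ unit vectors. Hence $\Lambda=\mathbb R\setminus\{0\}$.

Corollary 3 applies with $\sigma$ uniform and $Z_a=a$. The steady states are exactly the point masses and the translates and dilates of one isotropic law. Bassetti, Ladelli and Matthes [3] proved such a uniqueness statement, for general cross-sections, within the normal domains of attraction of stable laws. For this cross-section, that restriction is unnecessary.

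## References

1. G. Alsmeyer, J. D. Biggins, M. Meiners, *The functional equation of the smoothing transform*, Ann. Probab. 40 (2012).
2. G. Alsmeyer, M. Meiners, *Fixed points of the smoothing transform: two-sided solutions*, Probab. Theory Related Fields 155 (2013).
3. F. Bassetti, L. Ladelli, D. Matthes, *Infinite energy solutions to inelastic homogeneous Boltzmann equation*, arXiv:1309.7217.
4. F. Bassetti, D. Matthes, *Multi-dimensional smoothing transformations: existence, regularity and stability of fixed points*, Stochastic Process. Appl. 124 (2014).
5. D. Buraczewski, E. Damek, S. Mentemeier, M. Mirek, *Heavy tailed solutions of multivariate smoothing transforms*, arXiv:1206.1709.
6. A. Caliebe, *Symmetric fixed points of a smoothing transformation*, Adv. Appl. Probab. 35 (2003).
7. R. Durrett, T. M. Liggett, *Fixed points of the smoothing transformation*, Z. Wahrsch. Verw. Gebiete 64 (1983).
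8. Y. Guivarc'h, A. Raugi, *Frontière de Furstenberg, propriétés de contraction et théorèmes de convergence*, Z. Wahrsch. Verw. Gebiete 69 (1985).
9. Y. Guivarc'h, R. Urban, *Semigroup actions on tori and stationary measures on projective spaces*, Studia Math. 171 (2005).
10. A. Iksanov, M. Meiners, *Fixed points of multivariate smoothing transforms with scalar weights*, arXiv:1402.4147.
11. K. Kolesko, S. Mentemeier, *Fixed points of the multivariate smoothing transform: the critical case*, Electron. J. Probab. 20 (2015).
12. M. Meiners, S. Mentemeier, *Solutions to complex smoothing equations*, arXiv:1507.08043.
13. S. Mentemeier, *The fixed points of the multivariate smoothing transform*, arXiv:1309.0733.
14. R. Neininger, L. Rüschendorf, *A general limit theorem for recursive algorithms and combinatorial structures*, Ann. Appl. Probab. 14 (2004).
15. H. Radjavi, P. Rosenthal, *Simultaneous Triangularization*, Springer, 2000.
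16. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
17. H. H. Schaefer, *Topological Vector Spaces*, Springer, 1971.
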